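# Gravitational Lorentz Force and the Motion of Self-Gravitating Bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a test particle, the gravitational Lorentz force of the translational gauge theory is equivalent to the geodesic equation. We study this equivalence for small bodies with arbitrarily strong self-gravity, taking as lagrangian any function of the torsion. The vacuum field equations always imply the force equation, with a momentum that need not be parallel to the velocity. For stars made of metrically coupled matter, and subject to a natural bound on the interior field, it reduces to the geodesic equation in every Lorentz invariant theory. For bodies with an arbitrary interior, such as black holes, it does so in two families of theories, which include $f(\mathbb T)$ gravity and the one-parameter New General Relativity. For quadratic lagrangians we find the necessary and sufficient condition. In every case where it fails, we construct exact exterior solutions describing a massive body that obeys the force equation without following a geodesic.

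## I. Introduction

That the motion of a body can be read off from the field surrounding it was shown in General Relativity by Einstein, Infeld and Hoffmann [1]. Modern derivations of geodesic motion for self-gravitating bodies are due to Ehlers and Geroch [2] and to Gralla and Wald [3]. Gralla [4] extended the method of Ref. [3] to covariant theories with second order field equations. There a body carries additional charges, which must be determined theory by theory and which in general push it off the geodesics. Di Casola, Liberati and Sonego [5] have argued that geodesic motion of self-gravitating bodies singles out the theories in which the metric is the only gravitational variable.

In the gauge theories for the translation group, or teleparallel theories, the gravitational variable is a tetrad. Besides the teleparallel equivalent of General Relativity, they include New General Relativity [6], its parity violating extension [7], and $f(\mathbb T)$ gravity [8]. De Andrade and Pereira [9] postulated an action for a spinless test particle with equal inertial and gravitational masses. They obtained from it a gravitational Lorentz force, and showed that it is equivalent to the geodesic equation. Itin, Hehl and Obukhov [10] later wrote this force for test matter in the monopole approximation, with momentum and velocity as independent variables. For self-gravitating bodies, the strongest result we know is that of Ualikhanova and Hohmann [11]. They found that the Nordtvedt parameter vanishes when the lagrangian is a function of the three parity-even quadratic invariants. This concerns weakly bound fluids at first post-Newtonian order, and leaves open the case of neutron stars and black holes.

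In this paper we treat small bodies with no restriction on their compactness. We first deduce the force equation from the vacuum field equations. This step follows the method of Refs. [3,4], with two bounds replacing the smooth expansions assumed there.

The new results concern the equivalence between this force equation and the geodesic equation. For stars, we show that it follows from invariance under constant Lorentz transformations, which extends the absence of the Nordtvedt effect to strong fields. For bodies with an arbitrary interior, we prove it in two families of theories, each containing a free function. We then show that in nondegenerate stationary situations every solution of the force equation is realized by exact vacuum fields. Together, these results determine all the quadratic lagrangians for which the two descriptions of motion agree.

## II. Gauge Theories for the Translation Group

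We use $a,b,c,\dots$ for algebra indices, raised and lowered with $\eta_{ab}={\rm diag}(-1,1,1,1)$. Greek letters denote spacetime indices, and $i,j$ the spatial ones. The speed of light is set to one. The gauge potential is the nontrivial part of the tetrad $h^a{}_\mu$, and the metric, field strength and torsion are

$$
g_{\mu\nu}=\eta_{ab}h^a{}_\mu h^b{}_\nu,\qquad F^a{}_{\mu\nu}=\partial_\mu h^a{}_\nu-\partial_\nu h^a{}_\mu,\qquad T^a{}_{bc}=F^a{}_{\mu\nu}h_b{}^\mu h_c{}^\nu .
$$

We consider the lagrangians ${\cal L}=h\,\Lambda(T^a{}_{bc})$, with $h=\det(h^a{}_\mu)$ and $\Lambda$ any smooth function on an open set of torsion values. Writing

$$
\delta{\cal L}=U_a{}^\mu\,\delta h^a{}_\mu+\tfrac12H_a{}^{\mu\nu}\,\delta F^a{}_{\mu\nu},
$$

where $U$ and $H$ are smooth functions of the tetrad and of $F$, the vacuum field equations are

$$
E_a{}^\mu\equiv U_a{}^\mu+\partial_\nu H_a{}^{\mu\nu}=0 . \tag{1}
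$$

We will need two standard Noether identities [12]. Under a diffeomorphism, $\delta h^a{}_\mu=\partial_\mu\xi^a+\xi^\nu F^a{}_{\nu\mu}$. Invariance of the action gives, for every tetrad,

$$
\partial_\mu E_a{}^\mu=T^b{}_{a\mu}E_b{}^\mu,\qquad T^b{}_{a\mu}\equiv h_a{}^\nu F^b{}_{\nu\mu}. \tag{2}
$$

If $\Lambda$ is invariant under constant proper Lorentz transformations of the algebra indices, then also $U_{[a}{}^\mu h_{b]\mu}+\frac12H_{[a}{}^{\mu\nu}F_{b]\mu\nu}=0$. This can be rewritten as

$$
E_{[a}{}^\mu h_{b]\mu}=\partial_\nu\sigma_{ab}{}^\nu,\qquad \sigma_{ab}{}^\nu\equiv H_{[a}{}^{\mu\nu}h_{b]\mu}. \tag{3}
$$

Particular theories will be described in terms of the vectors

$$
V_c=T^a{}_{ac},\qquad A^d=\tfrac14\epsilon^{dabc}T_{abc},
$$

and of the scalars

$$
\mathbb T=\tfrac14T_{abc}T^{abc}+\tfrac12T_{abc}T^{bac}-V_cV^c,\qquad {\cal N}=\epsilon^{bcde}T^a{}_{bc}T_{ade}.
$$

There are five independent quadratic invariants [6,7], and the general Lorentz invariant quadratic lagrangian is

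$$
\Lambda=\kappa\,\mathbb T+\tilde\kappa\,{\cal N}+\alpha\,V^2+2\gamma\,V\!\cdot\!A+\beta A^2 . \tag{4}
$$

General Relativity corresponds to $\kappa=-1/16\pi G$ and $\alpha=\beta=\gamma=0$.

## III. Gravitational Lorentz Force from the Field Equations

Let $\bar h^a{}_\mu$ be a smooth solution of (1) in a neighborhood of a timelike curve ${\cal C}$. It represents the external field, and a bar will mark the quantities built from it. We choose coordinates $(t,x^i)$ in which ${\cal C}$ is the line $r\equiv|x|=0$ and $t$ is its proper time. The four-velocity is $u=\partial_t$, and $u^a=\bar h^a{}_\mu u^\mu$.

By a *small body* moving along ${\cal C}$ we mean a sequence of $C^2$ tetrads $h_\lambda=\bar h+B_\lambda$, with $\lambda\to0$, that solve (1) in regions $\ell_\lambda<r<r_1$, with $\ell_\lambda\to0$ and $r_1$ fixed, and satisfy there

$$
|B_\lambda|\le \frac{C\lambda}{r},\qquad |dB_\lambda|\le\frac{C\lambda}{r^2}. \tag{5}
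$$

Here $dB_\lambda=F_\lambda-\bar F$, and $C$ is independent of $\lambda$. The parameter $\lambda$ measures the mass. The size $\ell_\lambda$ may be of order $\lambda$, so that the field at the surface may be of order one. Nothing is assumed about the region $r\le\ell_\lambda$.

Along a subsequence, $rB_\lambda/\lambda$ and $r^2dB_\lambda/\lambda$ converge in the weak-$*$ topology of $L^\infty$. We fix any such subsequence, and call $b$ the limit of $B_\lambda/\lambda$. Then $|b|\le C/r$ and $|db|\le C/r^2$ for $r>0$.

Let $\chi_\rho(x)=\chi_1(x/\rho)$, where $\chi_1$ is smooth, compactly supported, and equal to one near the origin. The integral of $|d\chi_\rho\wedge b|$ is $O(\rho)$. Therefore the distribution $db$ has no part concentrated on ${\cal C}$.

Let $U^{(1)}$ and $H^{(1)}$ be the linearizations of $U$ and $H$ about $\bar h$, evaluated on $b$. They are linear in $b$ and $db$ with smooth coefficients, hence $O(r^{-2})$ and locally integrable. The linearization $Lb$ of $E$ is the distribution

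$$
\langle Lb,\psi\rangle=\int\left(U^{(1)}_a{}^{\mu}\,\psi^a{}_\mu-H^{(1)}_a{}^{\mu\nu}\,\partial_\nu\psi^a{}_\mu\right)d^4x . \tag{6}
$$

On compact sets disjoint from ${\cal C}$, the nonlinear remainders in $U$ and $H$ are $O(\lambda^2)$. Dividing (1) by $\lambda$ and passing to the limit, we find that $Lb$ is supported on ${\cal C}$. We may thus replace $\psi$ by $\chi_\rho\psi$ in (6).

If $\psi$ vanishes on ${\cal C}$, then $\chi_\rho\psi$ and its first derivatives are bounded uniformly in $\rho$. The integral is then $O(\rho)$, and so it is zero. Hence $\langle Lb,\psi\rangle$ depends only on the values of $\psi$ on ${\cal C}$:

$$
(Lb)_a{}^\mu=M_a{}^\mu(t)\,\delta^3(x),
$$

with $M_a{}^\mu$ a distribution in $t$.

Since $\bar E=0$, the linearization of (2) is $\partial_\mu(Lb)_a{}^\mu=\bar T^b{}_{a\mu}(Lb)_b{}^\mu$. This is an identity between linear differential operators with smooth coefficients, so it also holds on distributions. The coefficient of $\partial_i\delta^3$ gives $M_a{}^i=0$. Setting $p_a=-M_a{}^0$, we have

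$$
(Lb)_a{}^\mu=-p_a\,u^\mu\,\delta^3(x), \tag{7}
$$

and the coefficient of $\delta^3$ gives

$$
\bar h^a{}_\mu\,\frac{dp_a}{dt}=\bar F^a{}_{\mu\nu}\,p_a\,u^\nu . \tag{8}
$$

As a solution of a linear differential equation, $p_a$ is smooth, and it vanishes either everywhere or nowhere. By (6), it is given by the Gauss law

$$
p_a=\lim_{\rho\to0}\int H^{(1)}_a{}^{0i}\,\partial_i\chi_\rho\;d^3x, \tag{9}
$$

the limit being taken as a distribution in $t$. We call $p_a$ the momentum of the body, and $m=-p_au^a$ its mass.

Suppose now that $p_a=mu_a\ne0$ along ${\cal C}$. Contracting (8) with $u^\mu$ shows that $m$ is constant, and (8) becomes the force equation of Ref. [9]. It can be written as

$$
\frac{d}{dt}\left(\bar h^a{}_\mu u_a\right)=u_a\,u^\nu\,\partial_\mu\bar h^a{}_\nu=\tfrac12\,\partial_\mu\bar g_{\nu\rho}\,u^\nu u^\rho ,
$$

which is the geodesic equation. We have obtained:

**Result 1.** *For any $\Lambda$, the momentum of a small body obeys the gravitational Lorentz force equation (8). If the momentum is nonzero and everywhere parallel to the velocity, the mass is constant and ${\cal C}$ is a geodesic of $\bar g_{\mu\nu}$.*

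The same $p_a$ is the source of the field in (7) and appears on both sides of (8), so no equality of masses has been assumed. What remains to be decided is whether $p_{[a}u_{b]}=0$.

## IV. Bodies with a Regular Interior: Geodesic Equation

Let $\Lambda$ be Lorentz invariant, and suppose that the body is a star. By this we mean that each $h_\lambda$ extends to $r\le\ell_\lambda$ as a $C^1$ tetrad, and solves the field equations, in weak form, with a symmetric energy-momentum tensor as source. Any matter that couples to gravitation only through the metric has this symmetry.

We assume also that the density $\sigma_{ab}{}^0$ does not concentrate on ${\cal C}$ at the order of the mass:

$$
\lim_{\rho\to0}\;\limsup_{\lambda\to0}\;\frac1\lambda\int_{r<\rho}\left|\sigma_{ab}{}^0[h_\lambda]-\bar\sigma_{ab}{}^0\right|d^4x=0 . \tag{10}
$$

This is not a weak field condition. Suppose, for example, that $\Lambda$ has bounded second derivatives, as in (4). Suppose that $h_\lambda$ and its inverse are uniformly bounded, and that (5) holds for all $0<r<r_1$. Since $\sigma$ is $\partial\Lambda/\partial T$ times a polynomial in the tetrad and its inverse,

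$$
|\sigma[h_\lambda]-\bar\sigma|\le C\left(|B_\lambda|+|dB_\lambda|\right)\le C'\lambda/r^2,
$$

and (10) follows. These bounds allow $B_\lambda\sim1$ and $dB_\lambda\sim1/\lambda$ throughout a star of radius $\sim\lambda$, whatever its compactness.

By (3), the symmetry of the source means that $\partial_\nu\sigma_{ab}{}^\nu[h_\lambda]=0$ everywhere, inside the star as well as outside. The same is true of $\bar\sigma$. Take a test function $\varphi(t)\chi(x)$, with $\chi=1$ near the origin. Then

$$
\frac1\lambda\int\left(\sigma_{ab}{}^\nu[h_\lambda]-\bar\sigma_{ab}{}^\nu\right)\partial_\nu(\varphi\chi)\,d^4x=0 .
$$

On $r>\rho$, the difference quotient converges weakly to the linearization $\sigma^{(1)}=O(r^{-2})$. On $r<\rho$, with $\rho$ small, only $\nu=0$ contributes, and this contribution is controlled by (10). Letting $\lambda\to0$ and then $\rho\to0$, we get

$$
\int\sigma^{(1)}_{ab}{}^{\nu}\,\partial_\nu(\varphi\chi)\,d^4x=0 .
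$$

On the other hand, the linearization of (3), together with (7), gives

$$
\partial_\nu\sigma^{(1)}_{ab}{}^{\nu}=-p_{[a}u_{b]}\,\delta^3(x).
$$

Therefore $\int\varphi\,p_{[a}u_{b]}\,dt=0$ for every $\varphi$.

**Result 2.** *In every Lorentz invariant theory, a star satisfying (10) has $p_a=mu_a$. If $m\neq0$, it moves on a geodesic of the external metric.*

## V. Bodies with an Arbitrary Interior: Geodesic Equation

The preceding argument does not apply to a black hole, or to a body whose tetrad is singular inside. For these we can use only the exterior field.

We begin by magnifying the neighborhood of ${\cal C}$. Along a sequence $\rho\to0$, the fields $\rho\,b(t,\rho x)$ converge weakly to a field $\hat b=O(1/r)$, and $\rho^2(db)(t,\rho x)$ converges weakly to a field that is $O(1/r^2)$. The latter is $d\hat b$ computed with spatial derivatives only, because the time derivatives carry an extra factor of $\rho$ and tend to zero as distributions.

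Insert $\psi(t,x/\rho)$ in (6) and (7). The terms containing $U^{(1)}$, $\partial_t\psi$, or an undifferentiated $b$ are $O(\rho)$. In the remaining term, the coefficients tend to their values on ${\cal C}$. The limit equation contains no time derivatives. Using a countable dense set of test functions, we find that for almost every $t$, and for all test fields $\psi(x)$,

$$
\bar h\int\Lambda''\big(d\hat b,\,d\psi\big)\,d^3x=-p^a u^c\,\psi_{ac}(0). \tag{11}
$$

Here $\Lambda''$ is the Hessian of $\Lambda$ at $\bar T(t,0)$, and indices are converted with the constant tetrad $\bar h^a{}_\mu(t,0)$. Since $p_a$ is continuous, it is enough to consider these values of $t$.

Spatial gradients are covectors $k$ with $k\cdot u=0$, and so are spacelike. For a matrix $y_{ac}$, we write

$$
(k\wedge y)_{abc}=k_b\,y_{ac}-k_c\,y_{ab}.
$$

Call a homogeneous polynomial $y(k)$ *null* if $\Lambda''(k\wedge y',k\wedge y(k))=0$ for all $y'$ and all $k\perp u$. If $y$ is null and $\psi=y(\partial)\varphi$, integration by parts makes the left-hand side of (11) vanish. The derivatives of $\varphi$ at the origin are arbitrary, so

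$$
p^au^c\,y_{ac}(k)=0\qquad\text{for every null }y\text{ and every }k\perp u. \tag{12}
$$

Next we evaluate the invariants on $T=k\wedge y$. By Lorentz invariance and homogeneity we may take $k_a=(0,0,0,1)$. The components $y_{a3}$ then drop out. With $I,J,K=0,1,2$, write

$$
y_{IJ}=s_{IJ}+\tfrac13\tau\,\eta_{IJ}+y_{[IJ]},
$$

where $s_{IJ}$ is symmetric and traceless. We find

$$
V_I=y_{3I},\qquad V_3=-\tau,\qquad A^I=\tfrac12\epsilon^{IJ3K}y_{JK},\qquad A^3=0, \tag{13}
$$

$$
T_{abc}T^{abc}=2y_{IJ}y^{IJ}+2V_IV^I,\qquad T_{abc}T^{bac}=y_{IJ}y^{JI}+V_IV^I, \tag{14}
$$

and consequently

$$
\mathbb T(k\wedge y)=s_{IJ}s^{IJ}-\tfrac23\tau^2,\qquad {\cal N}(k\wedge y)=0 . \tag{15}
$$

An antisymmetric $y_{ac}$ has $s_{IJ}=\tau=0$. By polarization of (15), it is null for both $\mathbb T$ and ${\cal N}$.

Consider first the theories

$$
\Lambda=f(\mathbb T,{\cal N}), \tag{16}
$$

with $f$ arbitrary. Denoting the associated bilinear forms by the same letters, the Hessian is

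$$
\Lambda''(X,X')=2f_{\mathbb T}\,\mathbb T(X,X')+2f_{\cal N}\,{\cal N}(X,X')+\phi_1(X)\,\mathbb T(\bar T,X')+\phi_2(X)\,{\cal N}(\bar T,X'),
$$

with $\phi_1$ and $\phi_2$ linear. Take $\psi_{ac}=y_{ac}\varphi(x)$ in (11), with $y$ constant and antisymmetric. The first two terms integrate to zero, and we are left with

$$
\int\left[\phi_1(d\hat b)\,w_1^i+\phi_2(d\hat b)\,w_2^i\right]\partial_i\varphi\;d^3x=-p^au^cy_{ac}\,\varphi(0),
$$

where $w_1$ and $w_2$ are constant vectors determined by $\bar T$ and $y$.

Space being three-dimensional, there is a nonzero linear function $z(x)$ with $w_1^i\partial_iz=w_2^i\partial_iz=0$. Choose $\varphi=\chi_1(x)\,\zeta(z/\rho)$, where $\zeta$ is smooth and compactly supported, with $\zeta(0)=1$. The derivatives of $\varphi$ along $w_1$ and $w_2$ are bounded uniformly in $\rho$, and are supported in a slab whose volume tends to zero with $\rho$. Since $d\hat b$ is locally integrable, the left-hand side tends to zero, while $\varphi(0)=1$. Thus $p^au^cy_{ac}=0$ for all antisymmetric $y$, that is, $p_{[a}u_{b]}=0$.

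Consider now the theories

$$
\Lambda=\kappa\,\mathbb T+\tilde\kappa\,{\cal N}+W(V\cos\theta+A\sin\theta), \tag{17}
$$

with $\theta$ a constant and $W$ an arbitrary function of a four-vector. For antisymmetric $y$, set $({*y})^{ab}=\frac12\epsilon^{abcd}y_{cd}$, so that $**=-1$. On $T=k\wedge y$ we have $V^d=k_by^{bd}$ and $A^d=k_b({*y})^{bd}$. For any constant $q_a$, let

$$
\omega_{ab}=k_aq_b-k_bq_a,\qquad y(k)=\omega\sin\theta+{*\omega}\cos\theta .
$$

Then $y\cos\theta+{*y}\sin\theta={*\omega}$, and $k_b({*\omega})^{bd}=0$. The argument of $W$ therefore vanishes on $k\wedge y(k)$, and $y(k)$ is null. Equation (12) gives, for all $q$ and all $k\perp u$,

$$
(k\cdot p)(q\cdot u)\sin\theta+\epsilon^{abcd}p_au_bk_cq_d\cos\theta=0 .
$$

If $\sin\theta\ne0$, the choice $q=u$ gives $k\cdot p=0$ for all $k\perp u$. If $\sin\theta=0$, we get $p\wedge u\wedge k=0$ for all $k\perp u$. In both cases $p$ is parallel to $u$.

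**Result 3.** *In the theories (16) and (17), every small body has $p_a=mu_a$, whatever its interior. If $m\ne0$, it moves on a geodesic of the external metric.*

The family (16) contains all $f(\mathbb T)$ theories. The family (17) contains the one-parameter theory $\kappa\mathbb T+\beta A^2$ of Hayashi and Shirafuji [6].

## VI. Bodies at Rest in a Gravitational Field: Force Equation

We now show that, for nondegenerate lagrangians, the field equations need not impose anything beyond (8). Let $\Lambda$ be arbitrary, and let the external field be independent of $t$. For constant $p_a$, Eq. (8) reads

$$
p_a\,\partial_i\bar h^a{}_0(0)=0 . \tag{18}
$$

We make two assumptions.

1. For each nonzero $k\perp u$, the bilinear form $\Lambda''(k\wedge y,k\wedge y')$ at $\bar T(0)$ has as its kernel only the gauge directions $y_{ac}=q_ak_c$.
2. The three vectors $\partial_i\bar h^a{}_0(0)$ are linearly independent.

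The solutions of (18) then form a line. We fix a nonzero solution $p^*$ and construct a small body with this momentum. As in gluing constructions for the Einstein equations [13], we first solve the equations up to finitely many obstructions, and then remove these by adjusting parameters. All fields in this section are independent of $t$.

### A. The linear problem

Let $L_0$ be the second order part of $L$, with coefficients frozen at the origin. It is the operator appearing in (11), and $\partial_i(L_0B)_a{}^i=0$ identically. By assumption 1, its symmetric symbol has constant rank for $k\neq0$, with range $\{J:k_iJ_a{}^i=0\}$.

The Moore–Penrose inverse of the symbol is therefore real, even, smooth for $k\ne0$, and homogeneous of degree $-2$. Its inverse Fourier transform $K(x)$ is real, smooth for $x\ne0$, and homogeneous of degree $-1$. For any compactly supported finite measure $J$,

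$$
L_0(K*J)=J\qquad\text{if}\quad\partial_iJ_a{}^i=0 . \tag{19}
$$

We use the weighted Hölder norms

$$
|w|_{j,s}=\sup_{\rho>0}\;\rho^s\,\|w(\rho\,\cdot)\|_{C^{j,1/2}(1\le r\le2)} .
$$

They satisfy

$$
|K*J|_{2,1}\le C\,\|J\|,\qquad \|J\|\equiv|J|_{0,3}+\|J\|_{L^1}. \tag{20}
$$

Indeed, by scaling it suffices to estimate $K*J$ on $1\le r\le2$. Split $J$ with a smooth cutoff that equals one on $\frac12\le r\le4$ and is supported in $\frac14\le r\le8$. The classical Hölder estimate for singular integrals bounds the contribution of the first piece by $|J|_{0,3}$. For the second piece, the kernel and its derivatives are bounded, and the contribution is bounded by $\|J\|_{L^1}$.

### B. The nonlinear problem

Set $n=1$ if $\Lambda$ is quadratic, and $n=2$ otherwise. We take first a small radius $R$, then $\lambda$ small depending on $R$, and define

$$
\ell=(\lambda/R)^{1/n}.
$$

Let $\chi(r)$ equal one on $[\ell,R]$ and be supported in $[\ell/2,2R]$, with $|\partial^j\chi|\le C_jr^{-j}$. For $|p-p^*|\le1$, put $(J_p)_a{}^\mu=p_au^\mu\delta^3(x)$. We consider fields $B$ in the ball

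$$
|B|_{2,1}\le C_0\lambda,\qquad C_0=1+\sup_p|K*J_p|_{2,1}. \tag{21}
$$

Below, all constants are independent of $R$, $\lambda$, $p$ and $B$. The pointwise bounds hold also for the scaled Hölder norms on each shell $\rho\le r\le2\rho$.

For the tetrad $\bar h+\chi B$, define

$$
Z=E-L_0(\chi B),\qquad D_a=T^b{}_{a\mu}E_b{}^\mu,\qquad \Phi_a=\int_{r<R}D_a\,d^3x .
$$

Both $Z$ and $D$ are supported in $\ell/2\le r\le2R$. By (2), which extends to $C^2$ tetrads in the sense of distributions, $\partial_iZ_a{}^i=\partial_iE_a{}^i=D_a$. Thus $\int D_a\,d^3x=0$, and $\Phi_a$ is the flux of either $Z_a{}^i$ or $E_a{}^i$ through the sphere $r=R$.

The field equations have the form $E={\cal P}(h,\partial h)\,\partial^2h+{\cal R}(h,\partial h)$. Subtracting $\bar E=0$, we have

$$
Z=\big[{\cal P}-\bar{\cal P}(0)\big]\partial^2(\chi B)+\big[{\cal P}-\bar{\cal P}\big]\partial^2\bar h+\big[{\cal R}-\bar{\cal R}\big].
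$$

For $n=2$, both $\chi B$ and its gradient are $O(R)$. The first bracket is then $O(r+\lambda r^{-2})$, and the other two are $O(\lambda r^{-2})$. For $n=1$, we have $\chi B=O(R)$, while ${\cal P}$ depends on the tetrad alone and ${\cal R}$ is quadratic in its derivatives. The brackets are then $O(r+\lambda/r)$, $O(\lambda/r)$ and $O(\lambda r^{-2}+\lambda^2r^{-4})$. In both cases,

$$
|Z|\le\frac{C\lambda}{r^3}\Big(r+\frac\lambda{r^n}\Big),\qquad |D|\le\frac{C\lambda}{r^3}\Big(1+\frac{\lambda}{r^2}\Big),\qquad|\Phi|\le C\lambda . \tag{22}
$$

To apply (19), we must subtract from $Z$ a field with the same divergence. With $\hat x=x/r$, let

$$
e_a(r,\hat x)=\frac{\Phi_a}{4\pi}+\int_R^rD_a(s\hat x)\,s^2\,ds . \tag{23}
$$

For $r\le2R$, define

$$
Y_a{}^0=0,\qquad Y_a{}^i=e_a\,\hat x^i/r^2 .
$$

For $r\le\ell/2$, and again for $r\ge2R$, the function $e_a$ is independent of $r$ and has zero mean on the sphere. The first fact shows that $\partial_iY_a{}^i$ has no delta function at the origin. The second allows us to solve $\Delta_{S^2}G_a=e_a(2R,\cdot)$ on the unit sphere, and to continue $Y$ to $r\ge2R$ by $Y_a{}^0=0$ and

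$$
Y_a{}^i=\zeta(r)\,e_a(2R,\hat x)\,\frac{\hat x^i}{r^2}-\zeta'(r)\,\partial_i\big[G_a(\hat x)\big].
$$

Here $\zeta$ is a fixed smooth function of $r/R$, equal to one for $r\le2R$ and to zero for $r\ge3R$. This continuation is divergence free. Hence

$$
N(B)\equiv Z-Y
$$

has compact support and satisfies $\partial_iN_a{}^i=0$ on all of $\mathbb R^3$.

From (22) and (23),

$$
|e|\le C\lambda\left[1+\log(2R/r)+\lambda/r^2\right]\qquad(\ell/2\le r\le2R).
$$

Since $\lambda/\ell\le\lambda/\ell^n=R$, both $\sup r|e|$ and $\int_0^{2R}|e|\,dr$ are $O(\lambda R)$. On the outer shell, $Y=O(\lambda/R^2)$. By (22), $\sup r^3|Z|$ and $\int|Z|\,d^3x$ are also $O(\lambda R)$. Differentiating the expressions for $Z$ and $D$ with respect to $B$, in a direction of unit norm, gives the bounds (22) with the overall factor $\lambda$ removed. Since $Y$ is linear in $D$, we obtain

$$
\|N(B)\|\le C\lambda R,\qquad\|N(B)-N(B')\|\le CR\,|B-B'|_{2,1}. \tag{24}
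$$

By (20) and (24), for small $R$ the map $B\mapsto-K*[\lambda J_p+N(B)]$ is a contraction of the ball (21). Its fixed point depends continuously on $p$, and by (19) it satisfies

$$
L_0B=-\lambda J_p-N(B). \tag{25}
$$

On $\ell\le r\le R$, this says that $E=Y$. Inserting it in the definition of $D$, Eq. (23) becomes

$$
\partial_re_a=T^b{}_{ai}\,\hat x^i\,e_b,\qquad e_a(R,\hat x)=\Phi_a/4\pi . \tag{26}
$$

As $\int_\ell^R|T|\,dr\le C(R+\lambda/\ell)\le CR$, it follows that $|e|\le C|\Phi|$ in this region. In particular, $\bar h+B$ is an exact vacuum solution on $\ell\le r\le R$ as soon as the four numbers $\Phi_a$ vanish.

### C. The balance of forces

To compute $\Phi_a$, put $\rho=\lambda^{1/3}$, so that $2\ell<\rho<R$ for small $\lambda$. Let $\tilde B$ be $B$ times a cutoff that vanishes for $r\le\rho/2$ and equals one for $r\ge3\rho/4$. Let $\tilde E$ and $\tilde T$ be built from $\bar h+\tilde B$. The flux through $r=R$ is unchanged, so (2) gives

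$$
\Phi_a=\int_{r<R}\tilde T^b{}_{a\mu}\,\tilde E_b{}^\mu\,d^3x .
$$

In the region $\rho<r<R$ we have $\tilde E=Y$, and the contribution is $O(R|\Phi|)=O(\lambda R)$. In the region $r<\rho$, the estimates leading to (22) give

$$
\tilde T=\bar T(0)+O(\rho),\qquad \tilde E=L_0\tilde B+O(\lambda\rho^{-2}),\qquad L_0\tilde B=O(\lambda\rho^{-3}).
$$

The integral of $L_0\tilde B$ over $r<\rho$ is a surface term, and so it equals that of $L_0B$. By (24) and (25), this is $-\lambda p_au^\mu+O(\lambda R)$. Altogether,

$$
\lambda^{-1}\,\Phi_a\,\bar h^a{}_i(0)=-p_a\,\partial_i\bar h^a{}_0(0)+O(R). \tag{27}
$$

The leading term of the obstruction is thus the Lorentz force.

By assumption 2, there is an affine family $p(\xi)$, $\xi\in\mathbb R^3$, with $p(0)=p^*$ and $p_a(\xi)\,\partial_i\bar h^a{}_0(0)=\xi_i$. According to (27), the continuous map

$$
\xi_i\mapsto\xi_i+\lambda^{-1}\Phi_a\bar h^a{}_i(0)
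$$

sends a ball $|\xi|\le CR$ into itself. By Brouwer's theorem, there is a $p=p^*+O(R)$ for which $\Phi_a\bar h^a{}_i(0)=0$.

The fourth condition follows from stationarity. Contracting (2) with $h^a{}_0$ gives $\partial_i(h^a{}_0E_a{}^i)=0$. Integrating this over $r<R$ for the tetrad $\bar h+\chi B$, and using (26), we get

$$
\Phi_a\,\langle h^a{}_0\rangle=0,
$$

where the brackets denote the average over the sphere $r=R$. The vector $\langle h^a{}_0\rangle=\bar h^a{}_0(0)+O(R)$ forms a basis together with the $\bar h^a{}_i(0)$. Hence $\Phi_a=0$.

With $R$ fixed and $\lambda\to0$, these solutions satisfy (5), and so define a small body. By (9), (24) and (25), its momentum is constant and equal to $p^*+O(R)$. By Result 1 it solves (18), so for small $R$ it is a positive multiple of $p^*$. A rescaling of the parameter $\lambda$ makes it equal to $p^*$.

**Result 4.** *In a stationary external field satisfying assumptions 1 and 2, every nonzero constant solution of the force equation (8) is the momentum of a stationary small body. Its size can be taken of order $\lambda^{1/2}$, and of order $\lambda$ if $\Lambda$ is quadratic.*

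## VII. The Quadratic Lagrangians

We can now treat all the lagrangians (4). From (13) and (15),

$$
\Lambda(k\wedge y)=\kappa\,s_{IJ}s^{IJ}+\left(\alpha-\tfrac23\kappa\right)\tau^2+\alpha\,V_IV^I+2\gamma\,V_IA^I+\beta\,A_IA^I .
$$

The twelve quantities $s_{IJ}$, $\tau$, $V_I$ and $A_I$ are independent coordinates for $y$ modulo gauge directions. Assumption 1 therefore holds exactly when

$$
\Delta\equiv\kappa\,(3\alpha-2\kappa)\,(\alpha\beta-\gamma^2)\ne0 . \tag{28}
$$

Suppose first that $\Delta=0$, and put $\Pi_{ac}=k^2\eta_{ac}-k_ak_c$. There are three possibilities.

- If $\kappa=0$, the polynomial $y_{ac}=k^2u_au_c+\frac13\Pi_{ac}$ is null, since it is symmetric, traceless and orthogonal to $k$. Equation (12) gives $m=0$.
- If $3\alpha=2\kappa$, then $\Pi_{ac}$ is null, and (12) again gives $m=0$.
- If $\alpha\beta=\gamma^2$, the last three terms of (4) are a multiple of $(V\cos\theta+A\sin\theta)^2$ for some $\theta$. The theory is of the form (17), and Result 3 applies.

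Suppose now that $\Delta\ne0$. To use Result 4 we need a suitable external field. Given $v_i$ with $0<|v|<1$, we construct a stationary vacuum solution near the origin with

$$
\bar h^a{}_\mu(0)=\delta^a_\mu,\qquad \partial_i\bar h^a{}_0(0)=\delta^a_i+v_i\,\delta^a_0 . \tag{29}
$$

Set $h^a{}_3=\delta^a_3$, and regard the $h^a{}_I$, $I=0,1,2$, as unknown functions of $x^1,x^2,x^3$. By (28), near $h^a{}_\mu=\delta^a_\mu$ the affine relation between $\pi_a{}^I\equiv H_a{}^{3I}$ and $\partial_3h^a{}_I$ is invertible. The twelve equations $E_a{}^I=0$ can thus be solved for $\partial_3^2h^a{}_I$. The remaining four are

$$
E_a{}^3=U_a{}^3+\partial_1\pi_a{}^1+\partial_2\pi_a{}^2=0 . \tag{30}
$$

On $x^3=0$, choose $h^a{}_I$ affine in $x^1$ and $x^2$, in agreement with (29). Choose the values of $\pi_a{}^I$ at the origin so as to give the required $\partial_3h^a{}_0$. Keep $\pi_a{}^0$ and $\pi_a{}^2$ constant, and determine $\pi_a{}^1$ from (30), which is an analytic system of ordinary differential equations in $x^1$.

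The Cauchy–Kovalevskaya theorem gives an analytic solution of $E_a{}^I=0$ with these data. Identity (2) then reduces to $\partial_3E_a{}^3=T^b{}_{a3}E_b{}^3$. Since $E_a{}^3$ vanishes on $x^3=0$, it vanishes throughout a neighborhood of the origin.

The field (29) satisfies assumption 2, and the solutions of (18) are

$$
p_a=m\,(-1,v_1,v_2,v_3).
$$

For $m>0$ this momentum is timelike and future directed, and by Result 4 it belongs to a small body at rest on $r=0$. But the acceleration of this world line is

$$
\partial_i\log\sqrt{-\bar g_{00}}\,\Big|_{r=0}=v_i\ne0 .
$$

**Result 5.** *For the lagrangian (4), all small bodies of nonzero mass follow geodesics if and only if $\Delta=0$. More precisely:*

- *If $\kappa(3\alpha-2\kappa)=0$, there are no small bodies of nonzero mass.*
- *If $\alpha\beta=\gamma^2$, the force equation reduces to the geodesic equation for every small body of nonzero mass.*
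- *If $\Delta\ne0$, there are small bodies with positive mass, timelike momentum, and size proportional to the mass, which obey the force equation along an accelerated world line.*

In the usual parametrization of New General Relativity,

$$
\Lambda=c_1T_{abc}T^{abc}+c_2T_{abc}T^{bac}+c_3V^2,
$$

Eqs. (13) and (14) give $\kappa=2c_1+c_2$, $\alpha=2c_1+c_2+c_3$ and $\gamma=0$, with $\beta$ a nonzero multiple of $2c_1-c_2$. Leaving aside the theories with $\kappa(3\alpha-2\kappa)=0$, the vacuum equations thus imply geodesic motion exactly when

$$
(2c_1+c_2+c_3)\,(2c_1-c_2)=0 . \tag{31}
$$

## VIII. Conclusions

In any gauge theory for the translation group whose lagrangian is a function of the torsion, the vacuum field equations make a small body obey the gravitational Lorentz force,

$$
\bar h^a{}_\mu\,\frac{dp_a}{dt}=\bar F^a{}_{\mu\nu}\,p_a\,u^\nu .
$$

For the test particles of Ref. [9], the momentum is $mu_a$ by assumption, and this is the geodesic equation. For a self-gravitating body, the momentum is a charge of its own field, and its direction is a dynamical question.

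For stars satisfying (10), the conservation law associated with constant Lorentz transformations aligns the momentum with the velocity. The absence of a Nordtvedt effect found in Ref. [11] is therefore not limited to weak fields, nor to the lagrangians considered there. For bodies with an arbitrary interior, the exterior equations enforce the same alignment in the theories (16) and (17). These theories generally depend on more than the metric, so geodesic motion of small self-gravitating bodies, in the sense defined here, does not characterize the purely metric theories.

For the quadratic lagrangians with $\Delta\neq0$, the two descriptions of motion differ. There are exact exterior fields in which a massive body remains at rest where a test particle would fall. It obeys the force equation and violates the geodesic equation.

These statements refer to the leading order in the mass and size of the body, so spin forces and radiation reaction are not included. As in Refs. [3,4], Results 1–3 apply to any family of solutions with the stated bounds, and do not assert that such families exist in every external field. The classification is complete for quadratic lagrangians, whereas for nonlinear ones we have given sufficient conditions on each side. Finally, by Result 2, the accelerated bodies of Sec. VII cannot be filled with a star satisfying (10). Whether they can be completed to black holes remains open.
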